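# Chiral Limit of the Negative Magnetoresistance with All Landau Levels

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the small-mass behavior of the longitudinal electric conductivity of weakly coupled quark matter in a magnetic field, including all Landau levels and the axial charge. Earlier calculations gave $\sigma_\parallel\propto1/[\alpha_s m^2\ln(T/m)]$ from the lowest Landau level alone, and a finite value from a spin-averaged sum over levels. We resolve the quark spin in the ladder equation and prove, by matching upper and lower bounds, that its conductivity diverges as $1/(\alpha_s m)$. The coefficient is obtained explicitly for every field strength. When the mass is smaller than the width of the lowest level, this kinetic description fails. There we find $\sigma_\parallel=N_cq^2|qB|T/(\pi^3m^2)$ at leading order, independently of the coupling. We also derive the crossover between the two laws at weak field and the effect of sphalerons.

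## 1 Introduction

Parallel electric and magnetic fields produce axial charge, and the chiral magnetic effect converts this charge into an electric current [1,2]. The result is a negative magnetoresistance [3], which has been reported in Dirac semimetals [4]. The anomaly fixes the production rate and the current, but not the rate at which axial charge is lost. The mass and field dependence of the conductivity therefore requires a microscopic calculation.

For hot quark matter, the conductivity was computed in the lowest Landau level (LLL) approximation in Refs. [5,6]. It behaves as $1/[\alpha_sm^2\ln(T/m)]$ at small quark mass $m$. Fukushima and Hidaka [7,8] included the higher levels and derived a Boltzmann equation with $1\leftrightarrow2$ processes from the ladder diagrams. Their numerical solution stays finite as $m\to0$. Their distribution functions are the same for both spin states, which excludes the axial mode. They pointed out that this mode would make the conductivity diverge, but did not compute its contribution. Ghosh and Shovkovy [9] later obtained the damping rates of all levels and used them in the one-loop Kubo formula. That approach omits the ladder diagrams, which are needed for chirality conservation.

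Axial relaxation has been calculated in other settings. In a hot plasma at $B=0$ its rate is of order $\alpha m^2/T$ [10]. For Dirac metals with elastic impurities, the role of helicity was identified in Ref. [11], and the ladder was summed at weak field in Ref. [12]. Bohra, Khari, Zhang and Zubkov [13] recently summed the spin-resolved impurity ladder over all occupied Landau levels, and theirs is the work closest to ours in method. In these calculations the loss is of second order in the chirality-mixing amplitude.

A hot magnetized plasma behaves differently. The two massless branches of the LLL cross at zero energy, and an arbitrarily small mass mixes them completely for $|p_z|\lesssim m$. Gluon emission and absorption connect this interval to the thermal quarks in the higher levels. The loss of axial charge is then proportional to the length of the interval, that is, to the *first* power of $m$. We will turn this observation into an exact asymptotic formula.

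Section 2 states the results. In Sec. 3 we compute the vertices and the widths as a warm-up. Section 4 is the main part, where we solve the spin-resolved Boltzmann equation at small mass. Section 5 treats masses below the width. The diagrammatic derivation of the Boltzmann equation is deferred to Sec. 6, and Sec. 7 concludes.

## 2 Conventions and a preview of the results

The electromagnetic field is external, with $\boldsymbol B$ along $z$. Unless stated otherwise, we consider one flavor of charge $q$ at zero density. We take $qB>0$ and write
$$
b:=|qB|,\qquad \beta:=1/T,\qquad \bar\alpha:=\alpha_sC_F=\frac{g^2C_F}{4\pi}.
$$
The physical regime is that of Ref. [8],
$$
T\gtrsim\sqrt b\gg gT. \tag{2.1}
$$

Our first result concerns the ladder equation of Ref. [8], with the same $1\leftrightarrow2$ processes and equilibrium gluons, but without spin averaging or truncation in the Landau level. For every fixed $b>0$ and $T>0$, as $m\to0$,
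$$
\boxed{\;\sigma_\parallel=\frac{2N_cq^2\,bT}{\pi^3\,m\,\Gamma}\,[1+o(1)]\;} \tag{2.2}
$$
where
$$
\Gamma=\gamma+\frac2\pi\int_0^\infty d\eta\,\frac{\sinh^2\eta}{\cosh\eta}\,\frac{\gamma\,\gamma_0(\eta)}{\gamma+\gamma_0(\eta)}, \tag{2.3}
$$
$$
\gamma=2\bar\alpha\sum_{n=1}^\infty\frac{n^ne^{-n}}{n!}\int_{-\infty}^\infty\frac{dp}{\sinh\big(\beta\sqrt{p^2+2nb}\big)},\qquad
\gamma_0(\eta)=\frac{4\bar\alpha T\eta}{\sinh2\eta}. \tag{2.4}
$$
Here $\gamma$ is the width of the LLL at the crossing point due to the higher levels, and $\gamma_0$ is the width due to pair annihilation within the LLL. Different flavors add.

The kinetic theory takes $g\to0$ before $m\to0$, and these limits do not commute. For $m\ll\gamma$ we find instead
$$
\boxed{\;\sigma_\parallel\simeq\frac{N_cq^2\,bT}{\pi^3m^2}\;} \tag{2.5}
$$
apart from sphalerons, which we add in Sec. 5.3. For $gT\ll\sqrt b\ll T$ and $m\ll\sqrt b$, one formula for the singular part covers both regimes:
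$$
\sigma_\parallel\simeq\frac{N_cq^2\,bT}{\pi^3m^2}\sqrt{1+\frac{4m^2}{\gamma^2}},\qquad
\gamma\simeq\frac{\pi^{5/2}\bar\alpha T^2}{2\sqrt b}. \tag{2.6}
$$

Equation (2.2) is proved as a statement about the kinetic equation. Equations (2.5) and (2.6) are leading-order perturbative results, whose corrections we estimate by power counting.

## 3 Warm-ups: the vertices and the widths

### 3.1 Helicity basis

Let the Pauli matrices $\tau_i$ act on chirality and $\Sigma_i$ on spin. With the kinetic momentum $\boldsymbol\Pi$, the Dirac Hamiltonian is
$$
H=\tau_3\,\boldsymbol\Sigma\cdot\boldsymbol\Pi+m\tau_1. \tag{3.1}
$$
We write $p$ for $p_z$ and $h$ for the eigenvalue of $\boldsymbol\Sigma\cdot\boldsymbol\Pi$. The LLL state $|0,\uparrow\rangle$ has $h=p$. For $n\ge1$, on the oscillator states $(|n,\uparrow\rangle,|n-1,\downarrow\rangle)$,
$$
\boldsymbol\Sigma\cdot\boldsymbol\Pi=\begin{pmatrix}p&M\\M&-p\end{pmatrix},\qquad M=\sqrt{2nb}.
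$$
Hence $h=\pm\sqrt{p^2+M^2}$, with eigenvector $(\cos\frac\vartheta2,\sin\frac\vartheta2)$, where $\cos\vartheta=p/h$ and $\sin\vartheta=M/h$.

The energies are $E=r\varepsilon$, with $r=\pm$ and $\varepsilon=\sqrt{h^2+m^2}$. Antiquarks are holes in the $r=-$ states. The chirality part of an eigenstate is $(\cos\frac\theta2,\sin\frac\theta2)$, where
$$
c:=\cos\theta=h/E,\qquad \sin\theta=m/E. \tag{3.2}
$$
Thus $c$ is the mean chirality. We label multiplets by $a=(n,r,p)$ and set $\int_a:=\sum_{n,r}\int dp/2\pi$. Apart from color and guiding center, a multiplet contains one state for $n=0$ and two states of opposite $c$ for $n\ge1$.

A transition $a'\to a$ involves a gluon with
$$
\omega=E-E',\qquad k_z=p-p',\qquad k_\perp^2=\omega^2-k_z^2=:2b\,\xi\ \ge0.
$$
The vertex is $\tau_3\,\boldsymbol\Sigma\cdot\boldsymbol\epsilon_\lambda\,e^{i\boldsymbol k\cdot\boldsymbol x}$. Its action on the guiding center is unitary and drops out. What remains is a matrix $V_\lambda$ between the two multiplets, and each helicity element factorizes:
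$$
V_\lambda=Y\,U_\lambda,\qquad Y=\cos\frac{\theta+\theta'}2,\qquad Y^2=\frac12\Big(1+cc'-\frac{m^2}{EE'}\Big). \tag{3.3}
$$
Here $U_\lambda$ is the element of $\boldsymbol\Sigma\cdot\boldsymbol\epsilon_\lambda e^{i\boldsymbol k\cdot\boldsymbol x}$, so $|U_\lambda|\le1$ for linear polarizations. Approximate chirality conservation takes the form
$$
|c-c'|\,|Y|=\Big|\sin(\theta+\theta')\,\sin\frac{\theta-\theta'}2\Big|\le\frac m\varepsilon+\frac m{\varepsilon'}. \tag{3.4}
$$

We need $U_\lambda$ explicitly only when $n'=0$. The azimuth of $\boldsymbol k$ gives an overall phase, so we choose $k_y=0$, $\boldsymbol\epsilon_1=(k_z,0,-k_\perp)/\omega$ and $\boldsymbol\epsilon_2=(0,1,0)$. The plane wave is a displacement operator with $\langle n|e^{ik_\perp x}|0\rangle=e^{-\xi/2}\xi^{n/2}/\sqrt{n!}$. For $n\ge1$, in the oscillator basis,
$$
U_1=\frac d\omega\begin{pmatrix}-k_\perp^2/M\\k_z\end{pmatrix},\qquad
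U_2=d\begin{pmatrix}0\\i\end{pmatrix},\qquad
d^2=\frac{e^{-\xi}\xi^{n-1}}{(n-1)!}. \tag{3.5}
$$
Projection on either helicity gives
$$
|U_2|^2=\frac{d^2}2\Big(1-\frac ph\Big)\ge\frac{d^2M^2}{4\varepsilon^2}. \tag{3.6}
$$
At the crossing point, $m=E'=p'=0$, we have $k_\perp=M$ and $U_1=\pm d\,(-\sin\vartheta,\cos\vartheta)$. Both polarizations then contribute $d^2\sin^2\frac\vartheta2$, so
$$
\sum_\lambda|U_\lambda|^2=P_n\Big(1-\frac ph\Big),\qquad P_n:=\frac{n^ne^{-n}}{n!}\ge\frac1{e\sqrt n}. \tag{3.7}
$$

Within one Landau level, only $r=-r'$ is kinematically allowed. For $n=n'=0$ only the $z$ component of the polarization couples. Current conservation, $k_zY=\omega\cos\frac{\theta-\theta'}2$, then gives
$$
\sum_\lambda|V_\lambda|^2=e^{-\xi}\,Y^2\Big(1-\frac{k_z^2}{\omega^2}\Big)=e^{-\xi}\frac{m^2}{\varepsilon\varepsilon'}. \tag{3.8}
$$

### 3.2 Widths at the crossing point

The thermal weights of a state and of a transition are
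$$
w_a=\frac1{4\cosh^2\frac{\beta E}2},\qquad
W_{aa'}=\frac{\Theta(k_\perp^2)}{8\cosh\frac{\beta E}2\cosh\frac{\beta E'}2\sinh\frac{\beta|\omega|}2}. \tag{3.9}
$$
For an allowed transition with $\omega>0$, $W$ equals $n_F(E)[1-n_F(E')][1+n_B(\omega)]$. The one-loop width is the matrix
$$
\gamma_a=2\pi\bar\alpha\int_{a'}\frac{W_{aa'}}{w_a}\sum_\lambda V_\lambda V_\lambda^\dagger. \tag{3.10}
$$

Take an LLL state with $p'=m\sinh\eta$, so that $c'=r'\tanh\eta$, and let $m\to0$ at fixed $\eta$. For a partner with $n\ge1$,
$$
c\to\pm1,\qquad Y^2\to\frac{1+cc'}2,\qquad \frac{W}{w_{a'}}\to\frac1{\sinh\beta\varepsilon}.
$$
At fixed $c$, the sum of Eq. (3.7) over $r$ is $2P_n$. Partners of chirality $c$ therefore contribute $\gamma(1+cc')/2$ to the width, with $\gamma$ given in Eq. (2.4).

For a partner in the LLL, the factor $m^2$ in Eq. (3.8) is compensated by the small energies and by the Bose enhancement of the soft gluon. This contribution tends to
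$$
\frac{\bar\alpha T}{\cosh\eta}\int_{-\infty}^\infty\frac{d\eta'}{\cosh\eta+\cosh\eta'}=\frac{2\bar\alpha T\eta}{\sinh\eta\cosh\eta}=\gamma_0(\eta). \tag{3.11}
$$

We also need two bounds on $W$. Every allowed transition with $(n,n')\ne(0,0)$ has $|\omega|\ge b/(\varepsilon+\varepsilon')$. For $n\ne n'$ this follows from
$$
2b|n-n'|=|\omega(E+E')-k_z(p+p')|\le2|\omega|(\varepsilon+\varepsilon'),
$$
and for $n=n'\ge1$ it follows from $|\omega|=\varepsilon+\varepsilon'$. Transitions with $r=-r'$ are always allowed. Therefore
$$
W\le Ce^{-\beta(\varepsilon+\varepsilon')/3}\ \ \text{if }(n,n')\ne(0,0),\qquad
W\ge\tfrac14e^{-\beta(\varepsilon+\varepsilon')}\ \ \text{if }r=-r'. \tag{3.12}
$$
Here and below, $C$ denotes constants that are independent of $m$ for small $m$.

## 4 Longitudinal conductivity

### 4.1 Matrix Boltzmann equation and the variational solution

We write the response to an electric field as $\delta f_a=\beta w_a\,qE_z\,\chi_a$, where $\chi_a$ is a Hermitian matrix on the multiplet. With the velocity $v_a=p/E$, the equation derived in Sec. 6 is
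$$
v_a=2\pi\bar\alpha\int_{a'}\frac{W_{aa'}}{w_a}\sum_\lambda\Big[\tfrac12\{V_\lambda V_\lambda^\dagger,\chi_a\}-V_\lambda\chi_{a'}V_\lambda^\dagger\Big]+i[\Delta_a,\chi_a]. \tag{4.1}
$$
The matrix $\Delta_a$ is the energy shift. As in Ref. [8] we drop it, and we return to it in Sec. 4.5. The conductivity is
$$
\sigma_\parallel=\frac{N_cq^2b}{2\pi T}\,\hat\sigma,\qquad \hat\sigma=(v,\chi),\qquad(\phi,\chi):=\int_aw_a\,\mathrm{tr}\,\phi_a\chi_a. \tag{4.2}
$$

Take the inner product of Eq. (4.1) with $\chi$ and symmetrize in $a,a'$. The collision operator is then seen to have the nonnegative quadratic form
$$
D[\chi]=\pi\bar\alpha\int_a\int_{a'}W_{aa'}\sum_\lambda\|\chi_aV_\lambda-V_\lambda\chi_{a'}\|^2, \tag{4.3}
$$
where $\|X\|^2=\mathrm{tr}X^\dagger X$. The standard variational principle [14] gives
$$
\hat\sigma=\sup_\phi\frac{(v,\phi)^2}{D[\phi]}, \tag{4.4}
$$
over locally square-integrable $\phi$ with $0<D[\phi]<\infty$.

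Parity reverses $p$ and $h$. It leaves $D$ invariant and changes the signs of $v$ and $c$. We may therefore restrict Eq. (4.4) to parity-odd functions, which in the LLL are odd in $p$.

Now regard $c$ as a diagonal matrix. It is traceless for $n\ge1$ and equals $v$ in the LLL, so
$$
\lim_{m\to0}(v,c)=2\int\frac{dp}{2\pi}\,\frac1{4\cosh^2(\beta p/2)}=\frac T\pi. \tag{4.5}
$$
This is the anomaly. At $m=0$, Eq. (3.4) gives $D[c]=0$, so the source overlaps with a zero mode. The equation of Ref. [8] results from restricting Eq. (4.4) to $\phi_a\propto1$. This removes the zero mode and gives a lower bound on the conductivity.

### 4.2 Collision terms near the crossing point

Consider a function equal to $\nu c$ in the higher levels, with a constant $\nu$, and to an odd function $x_r(\eta)$ in the LLL. We use $dp=m\cosh\eta\,d\eta$, $w\to1/4$, and the limits found in Sec. 3.2.

Transitions between the LLL and the higher levels give the integrand
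$$
\gamma\sum_{c=\pm1}\frac{1+cc'}2(x-\nu c)^2=\gamma\big[(x-\nu c')^2+\nu^2(1-c'^2)\big].
$$
Transitions within the LLL contribute
$$
\frac{m\bar\alpha T}{8\pi}\int d\eta\,d\eta'\,\frac{[x_+(\eta)-x_-(\eta')]^2}{\cosh\eta+\cosh\eta'}
$$
to $D$. The cross term vanishes because $x_r$ is odd. Taking the limit under the integrals, which we justify below, $D/m$ becomes
$$
D_*=\frac1{8\pi}\sum_r\int d\eta\,\cosh\eta\,\Big[\gamma\,(x_r-\nu r\tanh\eta)^2+\frac{\gamma\nu^2}{\cosh^2\eta}+\gamma_0\,x_r^2\Big]. \tag{4.6}
$$
This can be minimized pointwise:
$$
x_r=\nu r\tanh\eta\,\frac\gamma{\gamma+\gamma_0(\eta)},\qquad\min_xD_*=\frac{\nu^2\Gamma}4. \tag{4.7}
$$
Equations (4.4), (4.5) and (4.7) suggest that $m\hat\sigma\to4T^2/(\pi^2\Gamma)$. The next two subsections prove this.

### 4.3 Lower bound

Let $\phi$ be the function just constructed, with $\nu=1$. It is bounded, and $(v,\phi)\to T/\pi$ by dominated convergence. There are three kinds of terms in $D[\phi]$.

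For $n,n'\ge1$, Eq. (3.4) bounds each squared element by $2m^2/b$. By Eq. (3.12), these terms sum to $O(m^2)$.

For $n\ge1$ and $n'=0$, we use $m/\varepsilon'=1/\cosh\eta$ and $\gamma_0\le2\bar\alpha T/\cosh\eta$ to obtain
$$
|c-x|\,|Y|\le\frac m\varepsilon+\frac m{\varepsilon'}+\frac{\gamma_0}\gamma\le\frac{C(1+\beta\varepsilon')}{\cosh\eta}.
$$
Including the Jacobian, the integrand of $D/m$ is bounded by $Ce^{-\beta|h|/3}/\cosh\eta$. This is integrable over $a$ and $\eta$.

For $n=n'=0$, we have $W\le T/[4(\varepsilon+\varepsilon')]$. The integrand of $D/m$ is bounded by $C/(\cosh\eta+\cosh\eta')$, which is also integrable.

Dominated convergence now gives $D[\phi]/m\to\Gamma/4$, and so
$$
\liminf_{m\to0}\,m\hat\sigma\ge\frac{4T^2}{\pi^2\Gamma}. \tag{4.8}
$$
The same estimates show that $D[c]\le Cm$.

### 4.4 Upper bound

We must exclude any other slow mode in the infinite tower of levels. Fix $\delta=\min(\beta b/12,\sqrt b/24)$ and assume $m\le\delta$. Let $J$ be the set of LLL states with $\delta\le rp\le2\delta$, for both signs of $r$. These states have $c>0$ and $\varepsilon\le3\delta$.

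We claim that, for small $m$, every parity-odd $\psi$ with $\int_J\psi=0$ satisfies
$$
N[\psi]^2:=\int_ae^{-7\beta\varepsilon/4}\|\psi_a\|^2\le C\,D[\psi]. \tag{4.9}
$$
All terms of $D$ are nonnegative, so we may keep only $\lambda=2$ and selected transitions. Let $N_1^2$ be the part of $N^2$ with $n\ge1$.

*Step 1: the higher levels are controlled by $J$.* Given $a$ with $n\ge1$, take $a'\in J$ with $r'=-r$, and its mirror image $a''$ with $p''=-p'$. For either partner,
$$
\xi=n+\frac{m^2+\varepsilon\varepsilon'+pp'}b, \tag{4.10}
$$
where $p'$ stands for that partner's momentum. Hence $0\le\xi-n\le2\varepsilon\varepsilon'/b\le\beta\varepsilon/2$, and $d^2\ge P_ne^{-\beta\varepsilon/2}$.

Form the $2\times2$ matrix whose columns are $V_2/d$ for $a'$ and $a''$. By Eq. (3.6), it is a diagonal matrix with entries of modulus at least $M/2\varepsilon$, multiplied by the matrix of the factors $Y$. In the latter, the two entries with $cc'>0$ have modulus at least $1/\sqrt2$ by Eq. (3.3). The other two are uniformly $O(m)$ by Eq. (3.4). For small $m$, the least singular value is therefore at least $M/4\varepsilon$. Using the bound on $P_n$ and $\|V_2\|\le1$, we get
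$$
\|\psi_a\|^2\le C\varepsilon^2e^{\beta\varepsilon/2}\sum_{\tilde a=a',a''}\Big[\|(\psi_a-\psi_{\tilde a})V_2\|^2+|\psi_{\tilde a}|^2\Big].
$$
Multiply by $e^{-7\beta\varepsilon/4}$ and integrate over $a$ and $a'$. With the second bound in Eq. (3.12) and $\psi_{a''}=-\psi_{a'}$, this gives
$$
N_1^2\le C\Big(D[\psi]+\int_J|\psi|^2\Big). \tag{4.11}
$$

*Step 2: fluctuations within $J$ are controlled by $D$.* Let $A$ be the set $n=1$, $r=+$, $|p|\le\sqrt b$. For $a\in A$ and any $a'\in J$, we have $k_\perp^2\ge2b-4\varepsilon\varepsilon'\ge b$. All these transitions are thus allowed, and $W$ and $d$ are bounded below.

The component of $(\psi_a-\psi_{a'})V_2$ along the state with $c>0$ is
$$
\kappa\,[(\psi_a)_{++}-\psi_{a'}]+O(m)\,\|\psi_a\|,
$$
with $|\kappa|$ bounded below. Since $\psi$ has zero mean on $J$, we have $\int_J|z-\psi|^2\ge\int_J|\psi|^2$ for every number $z$. Taking $z=(\psi_a)_{++}$ and integrating over $A$ yields
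$$
\int_J|\psi|^2\le C\big(D[\psi]+m^2N_1^2\big).
$$
Together with Eq. (4.11), this gives $N_1^2\le CD[\psi]$ for small $m$.

*Step 3: the whole LLL is controlled by the first level.* For any LLL state $a'$, choose partners with $n=1$, $r=-r'$, $pp'\le0$ and $3T\le|p|\le6T$. Equation (4.10) applies again, and
$$
\varepsilon\varepsilon'-|pp'|=(\varepsilon-|p|)\,\varepsilon'+|p|\,(\varepsilon'-|p'|)\le\frac{b\,\varepsilon'}{2T}+6Tm.
$$
Thus $d^2=e^{-\xi}\ge e^{-\beta\varepsilon'/2}/C$. One of the two helicities has $Y^2\ge1/2$, so Eq. (3.6) gives
$$
|\psi_{a'}|^2\le Ce^{\beta\varepsilon'/2}\Big[\|(\psi_a-\psi_{a'})V_2\|^2+\|\psi_a\|^2\Big].
$$
Multiplying by $e^{-7\beta\varepsilon'/4}$ and integrating bounds the LLL part of $N^2$ by $C(D[\psi]+N_1^2)$. This proves Eq. (4.9).

Now let $\chi$ be any parity-odd trial function. Write $\chi=\nu c+\psi$ with $\nu=\int_J\chi/\int_Jc$. Since $\sqrt D$ is a seminorm and $D[c]\le Cm$,
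$$
N[\psi]\le C\big(\sqrt{D[\chi]}+\sqrt m\,|\nu|\big). \tag{4.12}
$$
The Cauchy–Schwarz inequality and $w\le e^{-\beta\varepsilon}$ give $|(v,\psi)|\le CN[\psi]$. Hence
$$
|(v,\chi)|\le|\nu|\Big[\frac T\pi+o(1)\Big]+C\sqrt{D[\chi]}. \tag{4.13}
$$

It remains to bound $\nu$. Fix a large $L$. Keep in $D[\chi]$ only the transitions that join an LLL state with $|\eta|\le L$ either to another such state or to a higher-level state with $|h|\le LT$. These LLL states have measure $O(m)$. Replacing $\chi$ by $\nu c$ in the higher levels therefore changes the square root of the truncated form by at most $C_L\sqrt m\,N[\psi]$.

On the truncated domain, the rescaled kernels converge uniformly to their strictly positive limits of Sec. 4.2, and $c=\pm1+O(m^2)$ for $n\ge1$. After the replacement, the form is thus at least $m\nu^2[\Gamma_L/4-o(1)]$, whatever the odd function in the LLL. Here $\Gamma_L/4$ is the minimum of Eq. (4.6) at $\nu=1$ with all integrals truncated. By monotone convergence, $\Gamma_L\to\Gamma$ as $L\to\infty$. Using Eq. (4.12), we obtain
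$$
(1+C_L\sqrt m)\sqrt{D[\chi]}\ge|\nu|\sqrt m\,\Big[\tfrac12\sqrt{\Gamma_L}-o(1)\Big], \tag{4.14}
$$
uniformly in $\chi$. Insert this in Eq. (4.13), take $m\to0$, and then take $L\to\infty$:
$$
\limsup_{m\to0}\,m\hat\sigma\le\frac{4T^2}{\pi^2\Gamma}.
$$
With Eqs. (4.8) and (4.2), this completes the proof of Eq. (2.2).

### 4.5 Approximation checks and finite density

An energy shift can rotate the spin, and this is important in the lattice model of Ref. [13]. Here chiral symmetry makes the off-diagonal element of $\Delta_a$ proportional to $m$, up to logarithms. Equation (2.2) survives under the weaker assumption that this element is $o(\sqrt m)$ times a polynomial in $\varepsilon$.

To see this, let $\chi$ solve Eq. (4.1) with $\Delta_a$ included. The commutator is antisymmetric, so $(v,\chi)=D[\chi]$ and the upper bound still holds. Next test Eq. (4.1) with the function $\phi$ of Sec. 4.3. The matrix $[\Delta,\phi]$ is off-diagonal, so it overlaps only with $\psi$. Equations (4.12) and (4.14) then give
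$$
(v,\phi)\le\big[\sqrt{D[\phi]}+o(\sqrt m)\big]\sqrt{D[\chi]},
$$
which reproduces the lower bound.

If the gluon distribution, including its polarization, is allowed to respond, our trial function remains admissible with zero gluon component. The lower bound therefore persists. It also extends to a quark chemical potential $\mu$. The source is then $qv-n_ep/(\mathcal E+\mathcal P_z)$ [8], where $n_e$ is the electric charge density and $\mathcal E+\mathcal P_z$ is the enthalpy density. We have $(p,c)\to\mu T/\pi$, and the weight at the crossing is $1/[4\cosh^2(\beta\mu/2)]$. Section 4.3 then gives
$$
\liminf_{m\to0}\,m\sigma_\parallel\ge\frac{2N_cbT}{\pi^3\Gamma}\Big(q-\frac{n_e\mu}{\mathcal E+\mathcal P_z}\Big)^2\cosh^2\frac{\beta\mu}2. \tag{4.15}
$$
In $\gamma$, the factor $2/\sinh\beta\varepsilon$ is now replaced by $2n_B(\varepsilon)+n_F(\varepsilon-\mu)+n_F(\varepsilon+\mu)$. We have not proved the matching upper bound with responding gluons.

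In QCD itself, the $1\leftrightarrow2$ description of the crossing region requires $m\gg\gamma$. For $b\sim T^2$ it also requires $m\gg gT$, for two reasons. The gluons responsible for $\gamma_0$ have energies of order $m$, so their screening must be negligible. In addition, soft scattering diffuses $p$ across the crossing region at a rate of order $g^4T^3/m^2$, which must be small compared with $\gamma\sim g^2T$. Up to logarithms, the window for Eq. (2.2) at such fields is $gT\ll m\ll T$.

### 4.6 Asymptotics at weak and strong magnetic field

Every term of $\gamma$ decreases with $b$, and $\Gamma$ increases with $\gamma$. The leading term of $\sigma_\parallel/b$ is therefore strictly increasing. The leading conductivity has no dip and grows faster than linearly at all fields.

Replacing $\gamma\gamma_0/(\gamma+\gamma_0)$ by $\gamma_0$ in Eq. (2.3) gives
$$
\gamma\le\Gamma\le\gamma+2\bar\alpha T. \tag{4.16}
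$$
For $b\ll T^2$, we use $P_n\simeq(2\pi n)^{-1/2}$ and replace the sum by an integral over $M$:
$$
\gamma\simeq\frac{2\bar\alpha}{\sqrt{\pi b}}\int_0^\infty\frac{\pi\varepsilon\,d\varepsilon}{\sinh\beta\varepsilon}=\frac{\pi^{5/2}\bar\alpha T^2}{2\sqrt b}. \tag{4.17}
$$
Then $\Gamma\simeq\gamma$, and the conductivity follows a $B^{3/2}$ law:
$$
\sigma_\parallel\simeq\frac{4N_cq^2\,b^{3/2}}{\pi^{11/2}\,\bar\alpha\,mT}. \tag{4.18}
$$

Equation (4.17) can be checked independently. At zero frequency, the hard-thermal-loop quark self-energy gives a width $\pi m_{\rm th}^2/|\boldsymbol p|$, with $m_{\rm th}^2=\pi\bar\alpha T^2/2$. Its average over the LLL momentum distribution $e^{-p_\perp^2/b}/(\pi b)$ is $\pi m_{\rm th}^2\sqrt{\pi/b}$, which equals Eq. (4.17).

For $b\gg T^2$ the first level dominates, and $\gamma\simeq(8/e)\,\bar\alpha\sqrt{2b}\,K_1(\sqrt{2b}/T)$. This is exponentially small but nonzero. At any fixed field, the ratio of the full kinetic conductivity to the LLL result of Refs. [5,6] thus vanishes as $m\ln(T/m)$ in the chiral limit.

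## 5 Chiral limit at fixed coupling

### 5.1 Axial relaxation at second order in the mass

For $m\ll\gamma$, the gap at the crossing is not resolved. The mass must then be treated as a perturbation $m\int d^3x\,(O+O^\dagger)$ of the interacting massless theory, with $O=\psi_L^\dagger\psi_R$. Let $\mu_5=(\mu_R-\mu_L)/2$. The slow axial density and the associated current obey [2,3]
$$
\partial_tn_5=\mathcal AE_z-R\mu_5,\qquad j_z=\mathcal A\mu_5,\qquad\mathcal A=\frac{N_cq^2B}{2\pi^2}. \tag{5.1}
$$
The singular part of $\sigma_\parallel$ is $\mathcal A^2/R$.

The coefficient $R$ is fixed by the correlator of the mass operator (compare Ref. [15]). By the golden rule, right-handed quarks turn into left-handed ones at a rate $m^2I$ per volume, where
$$
I=\int dt\,F(t),\qquad F(t)=\int d^3x\,\langle O^\dagger(t-i\beta/2,\boldsymbol x)\,O(0)\rangle.
$$
The shift of the contour does not affect the time integral. The reverse rate is smaller by $e^{-2\beta\mu_5}$, and each event changes the axial charge by two. Hence $R=4\beta m^2I$.

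The operator $O$ preserves $h$ and changes the energy from $h$ to $-h$. At zeroth order in $g$,
$$
F(t)=\frac{N_cb}{2\pi}\sum_{n,\,\text{helicity}}\int\frac{dp}{2\pi}\,\frac{e^{2iht}}{4\cosh^2(\beta h/2)}.
$$
The higher levels have $|h|\ge\sqrt{2b}$ and do not contribute to $I$. The LLL gives
$$
F_{\rm LLL}(t)=\frac{N_cb}{2\pi}\,\frac{T^2t}{\sinh2\pi Tt},\qquad I=\frac{N_cb}{16\pi},\qquad R=\frac{N_cb\,m^2}{4\pi T}. \tag{5.2}
$$
Then $\mathcal A^2/R$ is Eq. (2.5).

No resummation is needed for $I$ at leading order. The free current correlator has a time-independent part, which causes the pinch singularity. In contrast, $F_{\rm LLL}$ decays within a time $1/T$, long before damping or soft scattering becomes important. Broadening does allow the higher levels to contribute. Their contribution to $R$ is of order $g^2m^2T$, as at $B=0$ [10]. The relative correction is therefore $g^2T^2/b$, up to logarithms, and is small under Eq. (2.1).

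As a check on the normalization, let the occupations of the two branches at the crossing differ by one. The same golden rule then gives a loss $N_cbm^2/2\pi$. This equals the $O(m^2)$ term of the known vacuum rate $\partial_tn_5=\mathcal AE_z\,e^{-\pi m^2/|qE_z|}$ [16]. The insensitivity of a weak level-crossing transition to dephasing is also familiar from the Landau–Zener problem [17].

### 5.2 Crossover at weak magnetic field

Now take $gT\ll\sqrt b\ll T$ and $m\ll\sqrt b$. By Eq. (4.17), $\gamma\sim g^2T^2/\sqrt b$. This is parametrically larger than both $\gamma_0$ and the soft scattering rate, which are of order $g^2T$ up to logarithms. Transitions to the higher levels therefore dominate the crossing region for any value of $m/\gamma$.

We treat the two LLL states at given $p$ as one doublet in Eq. (4.1). Their splitting is kept in $\Delta=p\tau_3+m\tau_1$, and the collision term is evaluated with massless vertices at zero energy. The axial charge is the slowest mode, so the other states have $\chi=\nu c$. Each chirality of the doublet relaxes to the corresponding value at the rate $\gamma$:
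$$
\gamma(\chi-\nu\tau_3)+i[p\tau_3+m\tau_1,\chi]=\tau_3. \tag{5.3}
$$
The right-hand side shifts $\nu$ by $1/\gamma$, which is negligible because $\nu\gtrsim T/(m\gamma)$. With $\chi=\sum_i\chi_i\tau_i$, we obtain the stationary Bloch equations
$$
\gamma\chi_1=-2p\chi_2,\qquad\gamma\chi_2=2p\chi_1-2m\chi_3,\qquad\gamma(\chi_3-\nu)=2m\chi_2.
$$
They give $\chi_2=-2m\gamma\nu/(\gamma^2+4m^2+4p^2)$.

We then project the full kinetic equation on the chirality $\tau_3$. The massless collision terms drop out, and the source gives Eq. (4.5):
$$
\frac T\pi=\frac14\int\frac{dp}{2\pi}\,\mathrm{tr}\big(\tau_3\,i[m\tau_1,\chi]\big)=-m\int\frac{dp}{2\pi}\,\chi_2=\frac{m^2\gamma\,\nu}{2\sqrt{\gamma^2+4m^2}}. \tag{5.4}
$$
Inserting $\hat\sigma=\nu T/\pi$ in Eq. (4.2) yields Eq. (2.6). Chirality flips away from the crossing give a relative correction of order $\max(m,\gamma)/\sqrt b$, up to logarithms.

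Equation (2.6) reduces to Eq. (4.18) for $m\gg\gamma$ and to Eq. (2.5) for $m\ll\gamma$. It thus reproduces both limits, which we obtained by independent methods.

### 5.3 Sphalerons and two flavors

At sufficiently small mass, sphalerons compete with Eq. (5.2) even at weak coupling. They act only on the flavor singlet [18]. For each flavor they add $-\rho\sum_{f'}\mu_{5f'}$ to the right-hand side of the balance equation (5.1). Here $\rho=2\Gamma_{\rm sph}/T$, and $\Gamma_{\rm sph}$ is the Chern–Simons diffusion rate.

For one flavor the singular part saturates as $\mathcal A^2/(R+\rho)$. For two flavors, inverting the relaxation matrix gives
$$
\sigma_\parallel\simeq\frac{\mathcal A_u^2R_d+\mathcal A_d^2R_u+\rho\,(\mathcal A_u-\mathcal A_d)^2}{R_uR_d+\rho\,(R_u+R_d)}. \tag{5.5}
$$
As $\rho$ grows, this decreases monotonically from the flavor sum of Eq. (2.5) to
$$
\sigma_\parallel\simeq\frac{N_c|B|T}{\pi^3}\,\frac{(q_u^2-q_d^2)^2}{|q_u|m_u^2+|q_d|m_d^2}. \tag{5.6}
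$$
Since $q_u^2\ne q_d^2$, the divergence survives. At leading order, the chiral limit of two-flavor matter depends neither on the coupling nor on the sphaleron rate.

## 6 Diagrammatic approach

We finally derive Eq. (4.1). We start from the ladder equation of Ref. [8], Sec. 5.3, for the dressed current vertex $\Lambda$. With four-momenta $P$, $P'$ and $k=P-P'$, it reads
$$
\Lambda(P)=\gamma^3+g^2C_F\int\frac{d^4P'}{(2\pi)^4}\,\frac{[1+n_B(k_0)][1-n_F(P_0')]}{1-n_F(P_0)}\,\rho_{\mu\nu}(k)\,\gamma^\mu S_R(P')\Lambda(P')S_A(P')\gamma^\nu, \tag{6.1}
$$
where $\rho_{\mu\nu}(k)=-2\pi\eta_{\mu\nu}\,\mathrm{sgn}(k_0)\,\delta(k^2)$.

A pinch singularity occurs whenever the two propagators belong to the same multiplet, whether or not their helicities agree. Near the pole, the propagators projected on a multiplet are, up to a common sign,
$$
G_{R/A}=\big(P_0-E-\Delta_a\pm i\gamma_a/2\big)^{-1}.
$$
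Let $\Lambda_a$ be the projected on-shell vertex. We keep the pinching integral as a matrix:
$$
\chi_a:=\int\frac{dP_0}{2\pi}\,G_R\Lambda_aG_A=\int_0^\infty dt\;e^{-(i\Delta_a+\gamma_a/2)t}\,\Lambda_a\,e^{(i\Delta_a-\gamma_a/2)t}.
$$
Integrating the time derivative of the last integrand gives
$$
\Lambda_a=\tfrac12\{\gamma_a,\chi_a\}+i[\Delta_a,\chi_a]. \tag{6.2}
$$

Now project Eq. (6.1) on the multiplet. The bare vertex becomes $\partial E/\partial p=v_a$ times the unit matrix. Between on-shell states, current conservation replaces $-\eta_{\mu\nu}$ by the sum over physical polarizations. The transverse integral is
$$
\int\frac{d^2k_\perp}{(2\pi)^2}\,2\pi\delta(k^2)=\tfrac12\Theta(\omega^2-k_z^2).
$$
The step function, the thermal factor and $\mathrm{sgn}(k_0)$ combine into $W_{aa'}/w_a$. Since $g^2C_F/2=2\pi\bar\alpha$,
$$
\Lambda_a=v_a+2\pi\bar\alpha\int_{a'}\frac{W_{aa'}}{w_a}\sum_\lambda V_\lambda\chi_{a'}V_\lambda^\dagger. \tag{6.3}
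$$
The cut of the one-loop self-energy is the same integral with $\chi_{a'}$ replaced by the unit matrix, which is Eq. (3.10). Equating Eqs. (6.2) and (6.3) gives Eq. (4.1). Closing the loop with a bare vertex gives Eq. (4.2).

Setting $\chi_a\propto1$ and taking the trace of Eq. (4.1) recovers the Boltzmann equation of Ref. [8]. The traceless part is what lets the higher levels store axial charge.

## 7 Conclusions

We obtained the leading small-mass behavior of the longitudinal conductivity with all Landau levels and the axial mode included. It is controlled by the crossing point of the LLL. In the $1\leftrightarrow2$ kinetic theory, the conductivity diverges as $1/(\alpha_sm)$, with the coefficient (2.2) proved for every field strength. Below the width of the crossing, it diverges as $1/m^2$ with a coefficient independent of the coupling. For two flavors this divergence survives sphalerons. The finite value of Refs. [7,8] is a variational lower bound on the kinetic conductivity, and it omits this dominant term.

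Three points remain open. We have not computed the terms that stay finite as $m\to0$. With responding gluons or at finite density, we have proved only the lower bound (4.15). For $b\sim T^2$, the interval $g^2T\lesssim m\lesssim gT$ between our two regimes requires screened soft gluons.
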